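# A one-lemma proof of the Pilipenko–Proske selection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipenko and Proske identified the zero-noise limit of a scalar equation with repulsive power drift and self-similar noise. We give a complete proof of their theorem in about one page. It rests on one application of the chain rule, which works for positive and negative powers alike. It uses no comparison theorem and no induction over time scales. It also shows that one of the three hypotheses of the theorem can be dropped.

## 1. The theorem

Fix $\alpha<1$ and $c_\pm>0$, and put

$$
a(v)=\big(c_+\mathbf 1_{v\ge0}-c_-\mathbf 1_{v<0}\big)|v|^\alpha,\qquad
\gamma=\frac1{1-\alpha},\qquad
k_\pm=\pm\big(c_\pm(1-\alpha)\big)^\gamma .
$$

Thus $\alpha\gamma=\gamma-1$, and $k_\pm t^\gamma$ are the extremal solutions of $x'=a(x)$, $x(0)=0$. When $\alpha\le0$, any convention for $a(0)$ that keeps $a(rv)=r^\alpha a(v)$ for $r>0$ may be used.

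Let $B$ be self-similar with index $\beta>0$, meaning that $\lambda^{-\beta}B(\lambda\,\cdot)$ has the law of $B$ for every $\lambda>0$. Consider

$$
X_\varepsilon(t)=\int_0^t a(X_\varepsilon(s))\,ds+\varepsilon B(t),\qquad t\ge0. \tag{1}
$$

As in [PP], all processes are càdlàg and the integral is a Lebesgue integral. A weak solution is an adapted pair satisfying (1) whose noise has the law of $B$.

We use two conditions on a path of $B$.

- **(G)** $B(t)=o(t^\gamma)$ as $t\to\infty$.
- **(R)** There are times $t_n\to\infty$ and a function $h:[0,\infty)\to[0,\infty)$ with $h(t)=o(t^\gamma)$ such that $|B(t_n+t)-B(t_n)|\le h(t)$ for all $n$ and all $t\ge0$.

Both $h$ and $(t_n)$ may depend on the path. Taking $n=1$ shows that (R) implies (G).

**Theorem.** *Let $\alpha+\beta^{-1}>1$, that is, $\beta<\gamma$. Suppose that (1) with $\varepsilon=1$ has a weak solution $X$, unique in law. Suppose that almost surely $B$ satisfies (R) if $\alpha>0$, and (G) if $\alpha\le0$. Set*

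$$
L=k_+\mathbf 1_{\{X(t)\to+\infty\}}+k_-\mathbf 1_{\{X(t)\to-\infty\}} .
$$

*Then $X(t)/t^\gamma\to L$ almost surely as $t\to\infty$. As $\varepsilon\downarrow0$, the processes $X_\varepsilon$ converge in law in $D([0,\infty))$ to $(Lt^\gamma)_{t\ge0}$.*

This contains the main theorem of [PP], Theorem 1.1. That theorem has the same limit process, and assumes in addition that $\alpha>-1$ and that $|X(t)|\to\infty$ almost surely.

## 2. Previous work and what is new

For Brownian noise, the selection of extremal solutions is due to Bafico and Baldi [BB]. Other proofs were given by Trevisan [T] and by Delarue and Flandoli [DF]. Flandoli and Högele [FH] treated symmetric stable noise.

For general self-similar noise, Pilipenko and Proske [PP] reduce the problem by scaling to the growth of $X$ at infinity. Their Section 3 determines this growth in three parts:

- For $\alpha>0$, they use two comparison lemmas together with sub- and supersolutions.
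- For $\alpha\le0$, they use an induction over geometric time intervals with four auxiliary parameters, followed by comparison with a second solution.
- A further lemma, extracted from these two arguments, is used to exclude infinitely many sign changes.

I know of no other proof in this generality. Pavlyukevich and Pilipenko [PaP] use the theorem as an input. The multidimensional growth theorem [PP2, Theorem 2.1] assumes a large initial value and the stronger noise bound $C(1+t^{\gamma-\eta})$ with $\eta>0$. Gassiat and Mądry [GM] prove escape from the origin, with tail estimates, for fractional Brownian noise.

The new contribution is the proof. One short lemma, applied to the original path and to its time shifts, replaces the three parts above. The lemma shows that the region $F(X-B)>\delta t$, where $F'=1/a$, cannot be left at late times. It assumes neither divergence nor a fixed sign, so $X(t)/t^\gamma$ always converges. This is why the hypothesis $|X|\to\infty$ and the analysis of sign changes are no longer needed.

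The following ideas are borrowed. The scaling in Step 3 is that of [PP]. The function $F$ comes from separation of variables and is classical in the study of growth rates of diffusions [GS, KKR]. Subtracting the noise is also standard. Appleby and Patterson [AP] combine it with upper and lower solutions to obtain an analogous three-valued limit for decay to a stable equilibrium.

## 3. Proof

Let $F(v)$ be the time at which an extremal solution reaches $v$:

$$
F(v)=(v/k_\pm)^{1/\gamma}=\frac{|v|^{1-\alpha}}{c_\pm(1-\alpha)}\qquad\text{for }\pm v\ge0 .
$$

Then $F$ is continuous, and $F'(v)=1/a(v)$ for $v\ne0$.

**Lemma.** *Let $0<\delta<1$ and $0\le h(t)=o(t^\gamma)$. There is $T=T(h,\delta)>0$ with the following property. Let $y$ be locally absolutely continuous on $[0,\infty)$ and satisfy $y'=a(y+g)$ almost everywhere, where $|g|\le h$. If $F(y(s))>\delta s$ for some $s\ge T$, then $y(t)/t^\gamma$ converges to $k_+$ or to $k_-$.*

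*Proof.* Let $k=\min(k_+,|k_-|)$. At any time $t>0$ with $F(y(t))>\delta t$ we have $|y(t)|>k(\delta t)^\gamma$, and hence

$$
\left|\frac{g(t)}{y(t)}\right|\le r(t):=\frac{h(t)}{k(\delta t)^\gamma}. \tag{2}
$$

Since $r(t)\to0$, we can choose $T>0$ so that $r(t)<1$ and $(1\pm r(t))^\alpha\ge\delta$ for all $t\ge T$. At times $t\ge T$ with $F(y(t))>\delta t$, the numbers $y+g$ and $y$ then have the same sign. So at almost all such times

$$
\frac{d}{dt}F(y)=\frac{a(y+g)}{a(y)}=\Big(1+\frac gy\Big)^{\alpha}\ge\delta . \tag{3}
$$

As $F(y)$ is locally absolutely continuous where $y\neq0$, the continuous function $F(y(t))-\delta t$ is nondecreasing on every subinterval of $[T,\infty)$ on which it is positive. It is positive at $s$, so it cannot have a first zero after $s$.

Therefore (2) and (3) hold almost everywhere on $[s,\infty)$. By (2), the derivative in (3) tends to $1$, so $F(y(t))/t\to1$. Finally, $y$ is continuous and nonzero on $[s,\infty)$, so it has a fixed sign there. Hence $y(t)/t^\gamma=k_\pm\big(F(y(t))/t\big)^\gamma\to k_\pm$. ∎

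**Proof of the theorem.** In Steps 1 and 2, fix an outcome for which the equation and the assumption on $B$ hold. Put $Y=X-B$. Then $Y$ is locally absolutely continuous, $Y'=a(Y+B)$ almost everywhere, and $B(t)=o(t^\gamma)$.

*Step 1: the limit exists.* If $F(Y(t))/t\to0$, then $Y(t)/t^\gamma\to0$. Otherwise there is $\delta\in(0,1)$ such that $F(Y(s))>\delta s$ for arbitrarily large $s$, and the lemma applies with $g=B$ and $h=|B|$. In either case the limit

$$
\ell:=\lim_{t\to\infty}\frac{X(t)}{t^\gamma}=\lim_{t\to\infty}\frac{Y(t)}{t^\gamma}
$$

exists and belongs to $\{k_-,0,k_+\}$.

*Step 2: the limit is $L$.* If $\ell=k_\pm$, then $X\to\pm\infty$, so $\ell=L$. It remains to show that $\ell\neq0$ whenever $X\to+\infty$ or $X\to-\infty$.

Let $\alpha\le0$, and suppose that $X\to\pm\infty$ but $\ell=0$. For large $t$ we have $0<\pm X(t)\le t^\gamma$, so almost everywhere

$$
\pm Y'(t)=c_\pm|X(t)|^\alpha\ge c_\pm t^{\gamma-1}.
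$$

Integrating gives $\pm\ell\ge c_\pm/\gamma$, a contradiction.

Let $\alpha>0$, and take $h$ and $(t_n)$ from (R). Put

$$
g_n(t)=B(t_n+t)-B(t_n),\qquad y_n(t)=X(t_n+t)-g_n(t)=Y(t_n+t)+B(t_n).
$$

Then $y_n'=a(y_n+g_n)$ almost everywhere and $|g_n|\le h$. The time $T=T(h,\tfrac12)$ does not depend on $n$, and

$$
|y_n(T)|\ge|X(t_n+T)|-h(T)\longrightarrow\infty\qquad(n\to\infty).
$$

So $F(y_n(T))>T/2$ for some $n$. For this $n$, the lemma gives $\ell=\lim_{t\to\infty}y_n(t)/t^\gamma\ne0$.

*Step 3: scaling.* Let $\lambda=\varepsilon^{-1/(\gamma-\beta)}$, which tends to infinity as $\varepsilon\downarrow0$. Put

$$
X^\lambda(t)=\lambda^{-\gamma}X(\lambda t),\qquad B^\lambda(t)=\lambda^{-\beta}B(\lambda t).
$$

The homogeneity of $a$ and the identities $1-\gamma+\alpha\gamma=0$ and $\lambda^{\beta-\gamma}=\varepsilon$ give

$$
X^\lambda(t)=\int_0^t a(X^\lambda(s))\,ds+\varepsilon B^\lambda(t).
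$$

Since $B^\lambda$ has the law of $B$, this is a weak solution of (1) for the filtration $(\mathcal F_{\lambda t})$. The inverse rescaling turns any weak solution of (1) into one with $\varepsilon=1$. By uniqueness in law, $X_\varepsilon$ therefore has the law of $X^\lambda$.

Almost surely, $X$ is locally bounded and $X(t)/t^\gamma\to L$. So for each $\eta>0$ there is a finite random $C_\eta$ such that $|X(t)-Lt^\gamma|\le C_\eta+\eta t^\gamma$ for all $t\ge0$. For every $M>0$ it follows that

$$
\sup_{t\le M}|X^\lambda(t)-Lt^\gamma|\le C_\eta\lambda^{-\gamma}+\eta M^\gamma .
$$

Let $\lambda\to\infty$ and then $\eta\to0$. We obtain $X^\lambda(t)\to Lt^\gamma$ locally uniformly, almost surely. This implies convergence in law in $D([0,\infty))$. ∎

## 4. A complement: when the two probabilities sum to one

The proof is complete, and this section is not needed for it. The limit process equals $k_\pm t^\gamma$ with probability $p_\pm=\mathrm P(X\to\pm\infty)$, and is zero on the remaining event. The hypothesis that we dropped can be used to show that this event is null.

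**Corollary.** *In the setting of the theorem, suppose that $|X(t)|\to\infty$ almost surely. Then $p_++p_-=1$ in each of the following cases.*

1. *$B$ satisfies (R) almost surely, as it does whenever $\alpha>0$.*
2. *$B$ is continuous.*
3. *$B$ has stationary increments.*

*Proof.* In case 1, the argument with $y_n$ in Step 2 uses only (R) and $|X|\to\infty$, and not the sign of $\alpha$. It gives $\ell\ne0$. In case 2, $X$ is continuous, so its sign is eventually constant.

Case 3 reduces to case 1 by a recurrence argument, as in [PP, Remark 1.3]. By (G), the variables

$$
S_j=\sup_{t\ge j}\frac{|B(t)|}{(1+t)^\gamma},\qquad j=0,1,\dots,
$$

are finite and tend to $0$ almost surely. Fix $\eta\in(0,1)$. By Egorov's theorem, there is an event $E$ of probability at least $1-\eta$ on which $S_0$ is bounded and $S_j\to0$ uniformly. The deterministic function $h(t)=(1+t)^\gamma\sup_E S_{\lfloor t\rfloor}$ is $o(t^\gamma)$, and $|B|\le h$ on $E$.

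Self-similarity gives $B(0)=0$. By stationarity of the increments, each event

$$
A_n=\{|B(n+t)-B(n)|\le h(t)\text{ for all }t\ge0\}
$$

has probability at least $1-\eta$. By Fatou's lemma, so does the event that infinitely many $A_n$ occur, and (R) holds on that event. Let $\eta\to0$. ∎

Case 3 includes strictly stable Lévy processes and fractional Brownian motion, and so covers both examples in [PP].

**Remark.** The identity $p_++p_-=1$ is not in the statement of [PP, Theorem 1.1], but it is asserted in the accompanying discussion and used in the proof there. For $\alpha\le0$, it does not follow path by path from (G) and $|X|\to\infty$.

For example, take $\alpha=0$, $c_\pm=1$ and $x(t)=(-1)^{\lfloor t\rfloor}\sqrt t$. Then $\int_0^t a(x(s))\,ds\in[0,1]$, so $x$ solves the equation with a forcing of size $O(\sqrt t)=o(t^\gamma)$. We have $|x|\to\infty$, yet $x$ changes sign infinitely often.

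This forcing is not self-similar, and I make no claim about the identity outside cases 1–3. The theorem holds regardless: on such a path, Steps 1 and 2 give the limit $0$, exactly as its formula requires.

## References

Statement numbers for [PP] and [PP2] refer to the arXiv versions.

[AP] J. A. D. Appleby and D. D. Patterson, *On necessary and sufficient conditions for preserving convergence rates to equilibrium in deterministically and stochastically perturbed differential equations with regularly varying nonlinearity*, arXiv:1409.1024.

[BB] R. Bafico and P. Baldi, *Small random perturbations of Peano phenomena*, Stochastics 6 (1982), 279–292.

[DF] F. Delarue and F. Flandoli, *The transition point in the zero noise limit for a 1D Peano example*, Discrete Contin. Dyn. Syst. 34 (2014), 4071–4083.

[FH] F. Flandoli and M. Högele, *A solution selection problem with small symmetric stable perturbations*, arXiv:1407.3469.

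[GM] P. Gassiat and Ł. Mądry, *Zero noise limit for singular ODE regularized by fractional noise*, arXiv:2401.09970.

[GS] I. I. Gihman and A. V. Skorohod, *Stochastic Differential Equations*, Springer, 1972.

[KKR] G. Keller, G. Kersting and U. Rösler, *On the asymptotic behaviour of solutions of stochastic differential equations*, Z. Wahrsch. Verw. Gebiete 68 (1984), 163–189.

[PaP] I. Pavlyukevich and A. Pilipenko, *Generalized Peano problem with Lévy noise*, Electron. Commun. Probab. 25 (2020), no. 85, 1–14.

[PP] A. Pilipenko and F. N. Proske, *On perturbations of an ODE with non-Lipschitz coefficients by a small self-similar noise*, Statist. Probab. Lett. 132 (2018), 62–73; arXiv:1611.02840.

[PP2] A. Pilipenko and F. N. Proske, *Small noise perturbations in multidimensional case*, arXiv:2106.09935.

[T] D. Trevisan, *Zero noise limits using local times*, Electron. Commun. Probab. 18 (2013), no. 31, 1–7.
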